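# The Oracle Complexity of Approximate Combinatorial Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a polynomial factor, how many linear optimization problems on a set $A\subset\{1,\dots,r\}^n$ one has to solve to decide whether $|A|\le N$ or $|A|\ge M$, for all $M\ge 2N$. The upper bound comes from a branching process on the space of weights. The lower bound holds for all adaptive randomized algorithms. For subsets of the Boolean cube, polynomially many problems locate $|A|$ in an interval of ratio $(e/2)^n$, and $c^n\operatorname{poly}(n,1/\epsilon)$ problems, where $c=1.11529\ldots$, give $|A|$ within relative error $\epsilon$. Neither $e/2$ nor $c$ can be lowered.

## 1. Introduction

Suppose that we can optimize linear functions over a finite set $A$. How many optimization problems must we solve to estimate $|A|$ with a prescribed precision?

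Fix $n\ge1$ and $r\ge2$, and let $\Omega=\{1,\dots,r\}^n$. For a real $n\times r$ matrix $g=(g_{ij})$ and a point $x=(\xi_1,\dots,\xi_n)\in\Omega$, let $\langle g,x\rangle=\sum_i g_{i\xi_i}$.

**(1.1) Optimization Oracle defining a non-empty set $A\subset\Omega$**

**Input:** A matrix $g$ of weights.

**Output:** The number $h(g)=\max_{x\in A}\langle g,x\rangle$.

We count only oracle calls. Nothing changes if the weights must be integer. Indeed, for any $g$ there is an integer matrix that takes distinct values on $\Omega$ and respects all strict inequalities between the numbers $\langle g,x\rangle$. One call with that matrix reveals a point of $A$ optimal for $g$.

**(1.2) Example: Families of subsets.** If $r=2$, then $\Omega$ is the Boolean cube, $A$ is a family of subsets of an $n$-element set, and Oracle 1.1 is equivalent to the oracle of [Barvinok and Samorodnitsky 01]. Larger $r$ accommodates families of transversals, such as perfect matchings in a bipartite graph. Linear programming supplies the oracle for the vertex set of a 0/1 polytope given by inequalities, where approximate counting is NP-hard [Guo and Jerrum 26].

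Barvinok and Samorodnitsky, continuing [Barvinok 97], estimated $|A|$ for $r=2$ from the average Hamming distance $(\frac12-\rho)n$ between a point of the cube and $A$. Their main theorem states that
$$1-H(\tfrac12-\rho)\le n^{-1}\log_2|A|\le H(\rho),$$
where $H$ is the binary entropy. At worst, the two resulting bounds for $|A|$ differ by a factor of about $1.54^n$. A randomized distance gave them a logarithmic gain for small sets.

In [Barvinok and Samorodnitsky 07] they proved that $\ln|A|$ is at most the expected maximum weight for independent logistic weights, and complemented this with a lower bound for families of $k$-subsets. They also showed that the logistic law is optimal among estimates of this form. Gumbel weights give the corresponding upper bounds for partition functions [Hazan and Jaakkola 12], [Balog *et al.* 17]; see also [Kuck *et al.* 18]. To reach a small relative error, one can enumerate a small set and sample a large one (cf. [Clinch *et al.* 26]), which takes about $2^{n/2}$ calls.

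These results leave open what an arbitrary algorithm, choosing its weights adaptively, can do. We settle this question up to a polynomial factor, for sets of all sizes and for every precision (Theorems 2.4 and 2.5). For the Boolean cube, the outcome is as follows.

- With polynomially many calls, the best achievable ratio is $(e/2)^n\approx1.359^n$, up to a subexponential factor.
- For every smaller ratio, we give an algorithm that makes the optimal number of calls.
- For a small relative error, the optimal number is $c^n$ with $c=1.11529\ldots$, in place of $2^{n/2}\approx1.414^n$.

The main idea is to run a Markov chain on the weights $g$ rather than on $A$. We tilt the Gumbel measure by $e^{\kappa h(g)}$ and let a population of matrices follow the tilted measure as $\kappa$ grows from $0$ to $1$. The scheme is that of annealed importance sampling [Neal 01] combined with "go with the winners" [Aldous and Vazirani 94]. The new point is that no mixing estimate is needed, because an exact identity for the Gibbs sampler (Lemma 4.2) controls the variance.

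The paper is organized as follows. In Section 2, we define the exponent of the problem and state the main theorems. In Section 3, we find what polynomially many calls can achieve. Section 4 contains the algorithm, and Section 5 computes the constants for the Boolean cube. The lower bound is proved in Section 6, which depends only on Section 2. In Section 7, we discuss extensions and limitations.

## 2. Gumbel Weights and the Main Theorems

**(2.1) Definitions.** A *Gumbel* random variable $G$ has $\mathbf P\{G\le t\}=\exp(-e^{-t})$. Its mean is Euler's constant $c_0$, its variance is $\pi^2/6$, and $\mathbf E\,e^{\kappa G}=\Gamma(1-\kappa)$ for $\kappa<1$. Let $G_1,\dots,G_r$ be independent Gumbel variables and let $\gamma$ be their joint distribution.

If $y_1,\dots,y_r\ge0$ are not all zero, then $\max_j(G_j+\ln y_j)$ is distributed as $G+\ln\sum_jy_j$. Hence
$$\mathbf E\max_j\bigl(y_je^{G_j}\bigr)^\kappa=\Gamma(1-\kappa)\Bigl(\sum_jy_j\Bigr)^\kappa\qquad\text{for } 0\le\kappa<1.\tag{2.1.1}$$
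For $0<\kappa<1$ and $\lambda>0$, let
$$K(\kappa,\lambda)=\frac1{\Gamma(1-\kappa)}\,\mathbf E\Bigl(\sum_{j=1}^re^{\kappa G_j/\lambda}\Bigr)^{\lambda}.$$

**(2.2) Lemma.** *For fixed $\kappa$, the function $\ln K(\kappa,\lambda)$ is strictly convex in $\lambda>0$. On the square $(0,1)^2$, the function $K$ is symmetric and differentiable, and*
$$r^{\max(\kappa,\lambda)}\le K(\kappa,\lambda)\le r^{\min(1,\kappa+\lambda)}.$$
*Hence $K$ extends continuously to $[0,1]^2$, with $K(\kappa,0)=K(0,\kappa)=r^\kappa$ and $K(\kappa,1)=K(1,\kappa)=r$.*

*Proof.* The function $\lambda\mapsto\lambda\ln\sum_je^{\kappa G_j/\lambda}$ is strictly convex unless all $G_j$ are equal. Hölder's inequality then gives the first claim.

Let $G'$ be an independent copy of $(G_1,\dots,G_r)$. Integrating out $G'$ by (2.1.1), we get
$$K(\kappa,\lambda)=\frac{\mathbf E\exp\max_j(\kappa G_j+\lambda G_j')}{\Gamma(1-\kappa)\Gamma(1-\lambda)}\qquad\text{on }(0,1)^2 .$$
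This expression is symmetric. It can be differentiated under the expectation, since the maximum is almost surely attained at a single $j$.

Finally, $(\sum_je^{\kappa G_j/\lambda})^\lambda$ is at least $\max_je^{\kappa G_j}$, and it is at most each of $r^\lambda\max_je^{\kappa G_j}$ and $\sum_je^{\kappa G_j}$. The bounds follow from (2.1.1) and symmetry. They coincide on the boundary of the square. ∎

**(2.3) Definitions. The exponents.** For real $\alpha,\beta,\Delta$, let
$$F(\kappa,\lambda)=\ln K(\kappa,\lambda)-\lambda(\ln r-\alpha)-\kappa\beta,$$
$$\mathcal E(\alpha,\beta)=\max_{0\le\kappa\le1}\ \min_{0\le\lambda\le1}F(\kappa,\lambda),\qquad D(\Delta)=\max_{0\le\kappa\le1}\bigl\{\ln K(\kappa,\kappa)-\kappa(\ln r+\Delta)\bigr\}.$$
Both $\mathcal E$ and $D$ are 1-Lipschitz in each argument. We note that
$$F(0,\lambda)=\lambda\alpha,\qquad F(\kappa,0)=\kappa(\ln r-\beta),\qquad F(\kappa,1)=\alpha-\kappa\beta.\tag{2.3.1}$$
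In particular, $\mathcal E\ge0$ when $\alpha\ge0$.

Below, algorithms are randomized and adaptive, and must succeed with probability at least $2/3$ on every admissible input. The letter $C$ denotes absolute constants.

**(2.4) Theorem.** *Let $N$ and $M$ be real numbers with $N\ge1$ and $2N\le M\le r^n$. Put $\alpha=n^{-1}\ln N$ and $\beta=n^{-1}\ln M$. Let $Q$ be the least number of calls to Oracle 1.1 that suffices to distinguish sets with $|A|\le N$ from sets with $|A|\ge M$. Then*
$$2^{-15}(nr)^{-6}\,e^{n\mathcal E(\alpha,\beta)}\le Q\le(nr)^C\,e^{n\mathcal E(\alpha,\beta)}.$$

**(2.5) Theorem.**

1. *Let $\Theta=e^{\Delta n}$ satisfy $4\le\Theta<r^n$. The least number of calls that suffices to find a number $U$ with $U\le|A|\le\Theta U$ lies between $(nr)^{-C}e^{nD(\Delta)}$ and $(nr)^Ce^{nD(\Delta)}$.*
2. *For $0<\epsilon\le1/2$, one can approximate $|A|$ within relative error $\epsilon$ using $(nr/\epsilon)^Ce^{nD(0)}$ calls.*

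By Part 1 with $\Theta=4$, the factor $e^{nD(0)}$ in Part 2 is optimal.

**(2.6) The idea of the proof. Extremal sets.** The hardest small set is a random set $R$ of $N$ points, whose convex hull is large. The hardest large set is $R\cup B$, where $B$ is a ball in a randomly weighted Hamming metric. This ball has at least $M$ points, but it rarely sticks out of the convex hull of $R$ in a given direction.

The algorithm weights the Gumbel measure using the parameter $\kappa$. The ball is built from a second Gumbel measure, weighted using $\lambda$. The two bounds meet because of the symmetry $K(\kappa,\lambda)=K(\lambda,\kappa)$.

## 3. Estimating Cardinality from the Maximum Weight

It costs nothing to count with multiplicities, so we do that in this section and the next.

**(3.1) Definitions.** Let $f:\Omega\to[0,1]$ be a function with $\max f=1$. Put
$$Z=\sum_xf(x),\qquad h(g)=\max_x\bigl(\ln f(x)+\langle g,x\rangle\bigr).$$
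Thus $1\le Z\le r^n$. If $f$ is the indicator of $A$, then $Z=|A|$ and $h$ is the output of Oracle 1.1.

Let $\gamma^n$ be the distribution of a matrix with independent Gumbel entries. For $0\le\kappa<1$, define a finite measure on matrices by
$$\mu_\kappa(dg)=\Gamma(1-\kappa)^{-n}e^{\kappa h(g)}\,\gamma^n(dg),$$
and let $Z_\kappa$ be its total mass.

The left inequality below is due to [Balog *et al.* 17]. The argument for the right one resembles the proof of the strong converse in [Arimoto 73].

**(3.2) Lemma.** *For $0<\kappa<1$ and $0<\lambda\le1$,*
$$Z^\kappa\le Z_\kappa\le\Bigl(\sum_xf(x)^{\kappa/\lambda}\Bigr)^\lambda\bigl(K(\kappa,\lambda)r^{-\lambda}\bigr)^n.\tag{3.2.1}$$
*In particular,*
$$Z_\kappa\le Z^\kappa r^{n(1-\kappa)}\qquad\text{and}\qquad Z_\kappa\le Z^\kappa e^{nD(0)}.\tag{3.2.2}$$

*Proof.* We prove the left inequality by induction on $n$, for all non-negative $f$. The case $n=0$ is trivial. Let $f_j$ be the restriction of $f$ to $\xi_1=j$, and let $h_j$ be the corresponding maximum, so that $h=\max_j(g_{1j}+h_j)$. Integrating out the first row by (2.1.1), we get
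$$Z_\kappa=\Gamma(1-\kappa)^{-(n-1)}\,\mathbf E\Bigl(\sum_je^{h_j}\Bigr)^\kappa .$$
The reverse Minkowski inequality gives $Z_\kappa^{1/\kappa}\ge\sum_jZ_\kappa(f_j)^{1/\kappa}$, which is at least $Z$ by induction.

For the right inequality, put $\delta=\kappa/\lambda$. We have
$$e^{\kappa h(g)}\le\Bigl(\sum_xf(x)^\delta e^{\delta\langle g,x\rangle}\Bigr)^\lambda.$$
Permute the entries of each row by an independent uniformly random permutation. This preserves $\gamma^n$. For every $x$, the average of $e^{\delta\langle g,x\rangle}$ over the permutations is
$$\prod_{i=1}^n\Bigl(\frac1r\sum_je^{\delta g_{ij}}\Bigr).\tag{3.2.3}$$
Since $t\mapsto t^\lambda$ is concave, (3.2.1) follows.

The first bound in (3.2.2) follows by taking $\lambda=1$ and using Hölder's inequality. For the second, take $\lambda=\kappa$. ∎

For a set $A$, let $W(A)=\mathbf E\,h(g)-nc_0$, where $g$ has distribution $\gamma^n$. Define
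$$\Lambda(\delta)=\mathbf E\ln\Bigl(\frac1r\sum_je^{\delta G_j}\Bigr)-\delta c_0,\qquad\tau(\alpha)=\inf_{\delta>0}\frac{\alpha+\Lambda(\delta)}\delta .$$
The first inequality of the next theorem is that of [Barvinok and Samorodnitsky 07] and [Hazan and Jaakkola 12]. The second is a standard exponential moment estimate.

**(3.3) Theorem.** *For every non-empty $A\subset\Omega$,*
$$\frac{\ln|A|}n\le\frac{W(A)}n\le\tau\Bigl(\frac{\ln|A|}n\Bigr).$$
*The variance of $h(g)$ is at most $\pi^2n/6$. Hence averaging $O(n\epsilon^{-2})$ calls gives $W(A)$ within additive error $\epsilon$.*

*Proof.* Let $\kappa\to0$ in $\ln|A|\le\kappa^{-1}\ln Z_\kappa$ to get the first inequality.

For the second, start from $\delta h\le\ln\sum_{x\in A}e^{\delta\langle g,x\rangle}$. By (3.2.3) and the concavity of the logarithm, $\delta W(A)\le\ln|A|+n\Lambda(\delta)$.

If all rows but one are fixed, then $h$ is a Gumbel variable plus a constant. The variance bound follows from the Efron–Stein inequality, which bounds the variance of a function of independent variables by the sum of its expected conditional variances. ∎

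Our next result says that $\tau$ is the exact limit of what can be done cheaply.

**(3.4) Theorem.** *Let $0\le\alpha<\beta\le\ln r$. If $\beta\ge\tau(\alpha)$, then $\mathcal E(\alpha,\beta)=0$. If $\beta<\tau(\alpha)$, then*
$$\mathcal E(\alpha,\beta)\ge\tfrac18\min\{2,\ \tau(\alpha)-\beta\}^2 .$$

*Proof.* Suppose that $\beta>\tau(\alpha)$. By Theorem 3.3 and Chebyshev's inequality, a single call distinguishes $|A|\le e^{\alpha n}$ from $|A|\ge e^{\beta n}$ for all large $n$. The lower bound of Theorem 2.4 then forces $\mathcal E=0$. The case $\beta=\tau(\alpha)$ follows by continuity if $\beta<\ln r$, and from (2.3.1) if $\beta=\ln r$.

Now suppose that $\beta<\tau(\alpha)$. For $0<\kappa\le1/2$ we have
$$\ln\Gamma(1-\kappa)-c_0\kappa=\sum_{k\ge2}\frac{\zeta(k)\kappa^k}k\le2\kappa^2 .$$
Put $\delta=\kappa/\lambda$. Jensen's inequality gives $\ln K\ge\lambda(\Lambda(\delta)+\delta c_0+\ln r)-\ln\Gamma(1-\kappa)$. Therefore, for every $0<\lambda\le1$,
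$$F(\kappa,\lambda)\ge\lambda\bigl(\alpha+\Lambda(\delta)\bigr)-\kappa\beta-2\kappa^2\ge\kappa\bigl(\tau(\alpha)-\beta\bigr)-2\kappa^2 .$$
Choose $\kappa=\frac14\min\{2,\tau(\alpha)-\beta\}$. ∎

**(3.5) Discussion.** For fixed $r,\alpha,\beta$ and large $n$, there is a dichotomy. If $\beta>\tau(\alpha)$, one call suffices. If $\beta<\tau(\alpha)$, exponentially many calls are necessary.

Section 7 of [Barvinok and Samorodnitsky 01] asks which distances on the factors of a product space give the best estimates. For arbitrary subsets of $\Omega$, no choice of distances and no adaptive combination of subexponentially many distance computations improves on the curve $\tau$.

## 4. Annealing the Weights

We keep the notation of Section 3.1 and allow entries $-\infty$ in oracle calls. For a set $A$, a sufficiently negative number serves the same purpose.

**(4.1) The sweep.** Fix all rows of $g$ except the $i$-th. Then $e^{h(g)}=\max_jy_je^{g_{ij}}$, where $y_1,\dots,y_r\ge0$ depend only on the other rows. We find $\ln y_j$ by one call, with the $i$-th row equal to $0$ in position $j$ and to $-\infty$ elsewhere.

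Let $y=\sum_jy_j>0$. By (2.1.1), the conditional distribution of the $i$-th row under $\mu_\kappa$ has density
$$\frac{e^{\kappa h(g)}}{\Gamma(1-\kappa)\,y^\kappa}\tag{4.1.1}$$
with respect to $\gamma$.

This distribution is easy to sample. Choose an index $J$ with probability $y_J/y$, a Gamma variable $T$ of shape $1-\kappa$, and standard exponential variables $T_j$, all independent. Put $e^{-g_{iJ}}=Ty_J/y$ and $e^{-g_{ij}}=Ty_j/y+T_j$ for $j\ne J$. For $\kappa=0$ this gives $\gamma$, by the memoryless property. Since $e^h=y/T$, the tilt by $e^{\kappa h}$ changes only the law of $T$.

A *$\kappa$-sweep* resamples rows $1,\dots,n$ in turn in this way, using $nr$ calls. Let $P_\kappa(g,dg')$ be its transition kernel. It preserves $\mu_\kappa$.

**(4.2) Lemma.** *There is a positive function $k(g,g')$, which does not depend on $\kappa$, such that*
$$P_\kappa(g,dg')=k(g,g')^\kappa\,\mu_\kappa(dg')\qquad\text{for all }0\le\kappa<1.$$

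*Proof.* Let $g^{(i)}$ consist of the first $i$ rows of $g'$ and the last $n-i$ rows of $g$. Let $y^{(i)}$ be the number $y$ of Section 4.1 for the $i$-th row of $g^{(i)}$. Multiplying the densities (4.1.1), we get the claim with
$$k(g,g')=e^{-h(g')}\prod_{i=1}^n\frac{e^{h(g^{(i)})}}{y^{(i)}}.\qquad∎$$

**(4.3) Algorithm for estimating $Z/M$**

**Input:** An oracle for $h$, a number $1\le M\le2r^n$, and $0<\epsilon\le1/2$.

**Output:** An integer $X\ge0$.

**Algorithm:** Let $s=4n\ln r$ and $\kappa_t=1-\bigl(1+\frac1{2s}\bigr)^{-t}$. Let $m$ be the least $t$ for which $1-\kappa_t\le\epsilon/(30n\ln r)$. Put
$$w_t(g)=\Bigl(\frac{e^{h(g)}}M\Bigr)^{\kappa_{t+1}-\kappa_t}\Bigl(\frac{\Gamma(1-\kappa_t)}{\Gamma(1-\kappa_{t+1})}\Bigr)^n.$$
Generation $0$ consists of one matrix sampled from $\gamma^n$. For $t=0,\dots,m-1$, treat every matrix $g$ of generation $t$ independently, as follows. Apply a $\kappa_t$-sweep to $g$, obtaining $g'$. Then place in generation $t+1$ a Poisson number, with mean $w_t(g')$, of copies of $g'$. Output the size $X$ of generation $m$.

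We have $m=O\bigl(s\ln(s/\epsilon)\bigr)$, and each matrix costs $nr+1$ calls.

**(4.4) Theorem.** *The expected size of generation $t$ is $Z_{\kappa_t}M^{-\kappa_t}$. The mean $a=\mathbf E X$ satisfies*
$$\bigl|\ln a-\ln(Z/M)\bigr|\le\epsilon/10,$$
*and $a\ge1$ if $Z\ge M$. Moreover,*
$$\operatorname{Var}X\le5m\max(1,a)^2 .$$

*Proof.* Let $\nu_t=M^{-\kappa_t}\mu_{\kappa_t}$. The $\kappa_t$-sweep preserves $\nu_t$, and $w_t\nu_t=\nu_{t+1}$. By induction, $\nu_t$ is the intensity measure of generation $t$, which gives the first claim.

By Lemma 3.2,
$$(Z/M)^{\kappa_m}\le a\le(Z/M)^{\kappa_m}r^{n(1-\kappa_m)}.$$
Since $|\ln(Z/M)|\le2n\ln r$, the claims about $a$ follow.

It remains to bound the variance. Let $b=\max(1,a)$. Let $v_t(g)$ be the expected number of descendants in generation $m$ of a matrix $g$ of generation $t$. Thus $v_m=1$ and $\int v_t\,d\nu_t=a$. We claim that
$$v_t(g)\le b\qquad\text{for all } g \text{ and all }1\le t\le m.\tag{4.4.1}$$
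We use downward induction on $t$. Write $\kappa=\kappa_t$ and $\kappa'=\kappa_{t+1}$. By Lemma 4.2,
$$v_t(g)=\int w_tv_{t+1}\,dP_\kappa(g,\cdot)=\int\bigl(Mk(g,\cdot)\bigr)^\kappa v_{t+1}\,d\nu_{t+1}.$$
The same lemma, applied to $\kappa'$, gives $\int\bigl(Mk(g,\cdot)\bigr)^{\kappa'}d\nu_{t+1}=1$. Hölder's inequality now yields
$$v_t(g)\le\Bigl(\int v_{t+1}^{\kappa'/(\kappa'-\kappa)}\,d\nu_{t+1}\Bigr)^{1-\kappa/\kappa'}\le a^{1-\kappa/\kappa'}\,b^{\kappa/\kappa'}\le b.$$
This proves (4.4.1).

Next, we classify ordered pairs of distinct members of generation $m$ by their last common ancestor. A Poisson variable with mean $w$ has second factorial moment $w^2$, so
$$\mathbf E\,X(X-1)=\sum_{t=0}^{m-1}\int w_t^2v_{t+1}^2\,d\nu_t=\sum_{t=0}^{m-1}\int w_tv_{t+1}^2\,d\nu_{t+1}.\tag{4.4.2}$$

Fix $t$ and let $\kappa''=\kappa'+s(\kappa'-\kappa)$. Our choice of the numbers $\kappa_t$ gives $1-\kappa''=(1-\kappa')/2$. Since $\Gamma$ decreases on $(0,1]$, we have $w_t\le(e^h/M)^{\kappa'-\kappa}$. Therefore,
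$$\int w_t^s\,d\nu_{t+1}\le\frac{Z_{\kappa''}}{M^{\kappa''}}\Bigl(\frac{\Gamma(1-\kappa'')}{\Gamma(1-\kappa')}\Bigr)^n\le(er)^n\le e^{s-1}.$$
Here we used $M\ge1$, the bound $Z_{\kappa''}\le r^n$ from (3.2.2), and the inequality $\Gamma(z/2)/\Gamma(z)=2\Gamma(1+z/2)/\Gamma(1+z)<e$ for $0<z\le1$.

Every $w\ge0$ satisfies $w\le e+e^{1-s}w^s$. Hence, by (4.4.1), each term of (4.4.2) is at most $eab+b^2\le4b^2$. We conclude that $\operatorname{Var}X\le a+4mb^2\le5mb^2$. ∎

By Chebyshev's inequality, the average $\overline X$ of $\ell$ independent runs satisfies
$$\mathbf P\bigl\{|\overline X-a|\ge\theta\max(1,a)\bigr\}\le\frac{5m}{\ell\theta^2}.\tag{4.4.3}$$

*Proof of the upper bound in Theorem 2.4.* Make $\ell=1250m$ runs of Algorithm 4.3 with $\epsilon=1/2$, and answer "large" if and only if $\overline X\ge3/4$. If $|A|\le N$, then $a<0.53$. If $|A|\ge M$, then $a\ge1$. By (4.4.3) with $\theta=1/5$, the answer is wrong with probability at most $0.1$.

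If $|A|\le N$, then (3.2.1) gives
$$Z_\kappa M^{-\kappa}\le\exp\bigl\{n\min_\lambda F(\kappa,\lambda)\bigr\}\le e^{n\mathcal E(\alpha,\beta)}.$$
The expected number of calls is then at most $\ell m(nr+1)e^{n\mathcal E(\alpha,\beta)}$. We stop and answer "large" as soon as ten times this number is reached. For small sets this adds at most $0.1$ to the probability of error, and for large sets it adds nothing. ∎

*Proof of Theorem 2.5, Part 2.* Let $L=\lceil n\log_2r\rceil$, $\theta=\epsilon/10$ and $\ell=\lceil50m(L+1)\theta^{-2}\rceil$. For $M=2^L,2^{L-1},\dots,1$ in turn, compute the average $\overline X$ of $\ell$ runs. Stop at the first $M$ with $\overline X\ge1/2$ and output $M\overline X$.

By (4.4.3), with probability at least $0.9$, every average is within $\theta\max(1,a)$ of its mean $a$. Suppose that this happens. Since $M\le Z$ implies $a\ge1$, we stop at some $M>Z/2$. At that stage $a\ge0.45$, so $|\overline X-a|\le\epsilon a/4$. By Theorem 4.4, the output is within relative error $\epsilon$ of $Z$.

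For $M>Z/2$, the expected size of every generation is at most
$$2\sup_{0\le\kappa<1}Z_\kappa Z^{-\kappa}\le2e^{nD(0)},\tag{4.4.4}$$
by (3.2.2). We cut off the computation by Markov's inequality, as before. ∎

*Proof of Theorem 2.5, Part 1.* Taking $\lambda=\kappa$ in Definitions 2.3, we see that $\mathcal E(\alpha,\beta)\le D(\beta-\alpha)$.

For $N=1,2,4,\dots$, apply the test of Theorem 2.4 with $M=\Theta N/2$, using majority votes to make all answers reliable. Stop at the first $N$ for which the answer is "small" or $M>r^n$. Then $N/2<|A|<\Theta N/2$, so we can take $U=N/2$. Each test has exponent at most $D(\Delta)+n^{-1}\ln2$, which proves the upper bound.

For the lower bound, let $\alpha=(\ln r-\Delta)/2$ and $\beta=(\ln r+\Delta)/2$. The number $U$ distinguishes $|A|\le e^{\alpha n}$ from $|A|\ge\min(2e^{\beta n},r^n)$. By Theorem 2.4 and the Lipschitz property, it suffices to show that $\mathcal E(\alpha,\beta)\ge D(\Delta)$.

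We may assume that $D(\Delta)>0$. For our $\alpha$ and $\beta$, the function $F$ is symmetric and $D(\Delta)=\max_\kappa F(\kappa,\kappa)$. Since $F(0,0)=0$ and $F(1,1)=-\Delta$, the maximum is attained at some $0<\kappa<1$. At $(\kappa,\kappa)$, the two partial derivatives of $F$ are equal and their sum is zero, so both vanish. By convexity, $\min_\lambda F(\kappa,\lambda)=F(\kappa,\kappa)=D(\Delta)$. ∎

## 5. Application: Subsets of the Boolean Cube

Let $r=2$. Write $e^{-G_1}=St$ and $e^{-G_2}=S(1-t)$, where $t$ is uniform on $[0,1]$ and $S$ is an independent Gamma variable of shape $2$. Since $\mathbf E\,S^{-\kappa}=(1-\kappa)\Gamma(1-\kappa)$, we obtain
$$K(\kappa,\lambda)=(1-\kappa)\int_0^1\bigl(t^{-\kappa/\lambda}+(1-t)^{-\kappa/\lambda}\bigr)^\lambda\,dt,\qquad K(\kappa,\kappa)=\frac{2\,\Gamma(2-\kappa)^2}{\Gamma(3-2\kappa)}.$$

**(5.1) Corollary.** *Let $A\subset\{0,1\}^n$ be given by its Optimization Oracle.*

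1. *Polynomially many calls suffice to find $U$ with $U\le|A|\le(e/2)^nU$. If $e/2$ is replaced by any smaller constant, exponentially many calls are necessary.*
2. *Let*
$$c=\max_{0\le z\le1}\frac{2^z\,\Gamma(1+z)^2}{\Gamma(1+2z)}=1.11529\ldots$$
*Then $(n/\epsilon)^Cc^n$ calls suffice to approximate $|A|$ within relative error $\epsilon\le1/2$. At least $(2n)^{-C}c^n$ calls are necessary even for $\epsilon=1/2$.*

*Proof.* Let
$$\varphi(\kappa)=(1-\kappa)\ln2+2\ln\Gamma(2-\kappa)-\ln\Gamma(3-2\kappa),$$
so that $D(\Delta)=\max_\kappa\{\varphi(\kappa)-\kappa\Delta\}$. Let $\psi=\Gamma'/\Gamma$. By the duplication formula,
$$\varphi''(\kappa)=\psi'(2-\kappa)-\psi'(\tfrac32-\kappa)<0.$$
Also $\varphi(0)=0$ and $\varphi'(0)=1-\ln2$. Hence $D(\Delta)=0$ if and only if $\Delta\ge1-\ln2$.

Substituting $z=1-\kappa$ gives $e^{D(0)}=c$, with the maximum attained near $z=0.4$. Both parts now follow from Theorem 2.5. ∎

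Since the error factors in Theorem 2.4 are polynomial, it also gives sharp results for small sets. These are the sets for which the randomized Hamming distance was introduced.

**(5.2) Corollary.** *Fix $0<\epsilon<1$. Suppose that $\ln N=o(n)$, that $\ln N/\ln n\to\infty$, and that $2N\le M\le2^n$. For all sufficiently large $n$, the following holds for the problem of distinguishing $|A|\le N$ from $|A|\ge M$.*

1. *If $\ln M\ge(1+\epsilon)\,\pi\sqrt{n\ln N/6}$, one call suffices.*
2. *If $\ln M\le(1-\epsilon)\,\pi\sqrt{n\ln N/6}$, at least $N^{\epsilon^2/5}$ calls are necessary.*

*Proof.* We have $\Lambda(\delta)=\mathbf E\ln\cosh\bigl(\delta(G_1-G_2)/2\bigr)$, and $G_1-G_2$ has variance $\pi^2/3$. Hence $\Lambda(\delta)\le\pi^2\delta^2/24$, with asymptotic equality as $\delta\to0$. Moreover, $\Lambda(\delta)/\delta$ is positive and increasing. It follows that $\tau(\alpha)\le\pi\sqrt{\alpha/6}$, with asymptotic equality as $\alpha\to0$.

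In Part 1, Theorem 3.3 separates the values of $W(A)$ in the two cases by $\epsilon\pi\sqrt{n\ln N/6}$. This is much larger than the standard deviation $O(\sqrt n)$ of $h$.

In Part 2, Theorem 3.4 gives $n\mathcal E\ge\bigl(\pi^2\epsilon^2/48-o(1)\bigr)\ln N$. Since $\pi^2/48>1/5$, the claim follows from Theorem 2.4. ∎

## 6. Proof of the Lower Bound in Theorem 2.4

Throughout this section, $u=nr$. First, we exchange the roles of $\kappa$ and $\lambda$.

**(6.1) Lemma.** *Suppose that $0<\alpha<\beta<\ln r$ and $\mathcal E=\mathcal E(\alpha,\beta)>0$. Then there is $0<\lambda<1$ such that*
$$\ln K(\lambda,\kappa)-\lambda(\ln r-\alpha)-\kappa\beta\ge\mathcal E\qquad\text{for all }\kappa>0.\tag{6.1.1}$$

*Proof.* The function $\min_\lambda F(\kappa,\lambda)$ equals $0$ at $\kappa=0$ and $\alpha-\beta<0$ at $\kappa=1$. So it attains its maximum $\mathcal E$ at some $0<\kappa_*<1$. For $0<\kappa<1$, the minimizer $\lambda(\kappa)\in[0,1]$ is unique by Lemma 2.2, and hence continuous in $\kappa$. We have
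$$F\bigl(\kappa,\lambda(\kappa)\bigr)\le\mathcal E\le F\bigl(\kappa_*,\lambda(\kappa)\bigr).$$
By symmetry of $K$, the function $F$ is also convex in its first argument. Therefore, if $\kappa>\kappa_*$, then $F(\kappa',\lambda(\kappa))\ge\mathcal E$ for all $\kappa'\le\kappa_*$. If $\kappa<\kappa_*$, the same holds for all $\kappa'\ge\kappa_*$.

Put $\lambda=\lambda(\kappa_*)$ and let $\kappa\to\kappa_*$ from each side. We get $F(\kappa',\lambda)\ge\mathcal E$ for all $0\le\kappa'\le1$, with equality at $\kappa_*$. Since $F(0,0)=0$ and $F(1,1)<0$, we must have $0<\lambda<1$.

The left side of (6.1.1) is convex in $\kappa>0$ and equals $F(\kappa,\lambda)$ for $\kappa<1$. Its local minimum at $\kappa_*$ is therefore global. ∎

A *halfspace* is a set $\{x\in\Omega:\langle g,x\rangle>t\}$. Our small set will be an $\epsilon$-net for halfspaces in the sense of [Haussler and Welzl 87].

**(6.2) Lemma.** *For every $N\ge1$ there is a non-empty $R\subset\Omega$ with $|R|\le N$ such that every halfspace disjoint from $R$ has at most $2u^2r^n/N$ points.*

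*Proof.* We can absorb $t$ into the first row of $g$, so halfspaces form a family of VC-dimension at most $u$. By the Sauer–Shelah lemma, there are at most $(r^n+1)^u\le e^{u^2}$ of them.

Choose $\lfloor N\rfloor\ge N/2$ independent uniform points. They miss a given halfspace with more than $2u^2r^n/N$ points with probability less than $e^{-u^2}$. The union bound completes the proof. ∎

A *product distribution* on $\Omega$ is one of the form $q(x)=\prod_iq_i(\xi_i)$.

**(6.3) Lemma.** *Let $H$ be a non-empty halfspace with $|H|\le r^n/2$. Then there is a product distribution $q$ such that $q(x)\ge1/(4u|H|)$ for all $x\in H$.*

*Proof.* Let $g$ define $H$, and consider the product distribution $q(x)$ proportional to $e^{z\langle g,x\rangle}$. We have $q(H)\le1/2$ at $z=0$, and $q(H)\to1$ as $z\to\infty$. Choose $z\ge0$ with $q(H)=1/2$. Let $\theta=\min_{x\in H}q(x)$, so that $q\le\theta$ outside $H$.

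Sample $Y$ and $Y'$ independently from $q$. Let $Y^{(i)}$ take its first $i$ coordinates from $Y'$ and the others from $Y$. With probability $1/4$ we have $Y\in H$ and $Y'\notin H$. In that case $Y^{(i-1)}\in H$ and $Y^{(i)}\notin H$ for some $i$.

For a given $i$, this leaves at most $r|H|$ possible values $(x,x')$ of the pair $(Y^{(i-1)},Y^{(i)})$. Each has probability $q(x')q_i(\xi_i)\le\theta$. Hence $1/4\le nr|H|\theta$. ∎

Next, we construct the set to be hidden.

**(6.4) Lemma.** *Let $0<\lambda<1$ and $M\ge1$, and suppose that $M_1=128u^2M<r^n$. Then there are a number $\kappa>0$ and a random set $B\subset\Omega$ such that*
$$\mathbf P\{|B|\ge M\}\ge\frac1{16n}\tag{6.4.1}$$
*and such that, for every product distribution $q$ and every $\theta>0$,*
$$\mathbf P\{q(x)\ge\theta\text{ for some }x\in B\}\le K(\lambda,\kappa)^{-n}\,\theta^{-\lambda}M_1^\kappa.\tag{6.4.2}$$

*Proof.* For $\kappa>0$ and $G\in\mathbb R^r$, let $S=\sum_je^{\lambda G_j/\kappa}$. Sample $G$ from the probability measure with density
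$$\frac{S^\kappa}{\Gamma(1-\lambda)K(\lambda,\kappa)}$$
with respect to $\gamma$, and form the probability vector with entries $e^{\lambda G_j/\kappa}/S$. Let $p_1,\dots,p_n$ be independent copies of this vector. Put
$$p(x)=\prod_ip_i(\xi_i),\qquad B=\{x:\ p(x)\ge1/M_1\}.$$

The factor $S^\kappa$ of the density cancels the denominator of $p_i(j)^\kappa$. So, by (2.1.1),
$$\mathbf E\max_jq_i(j)^\lambda p_i(j)^\kappa=\frac1{\Gamma(1-\lambda)K(\lambda,\kappa)}\int\max_j\bigl(q_i(j)e^{G_j}\bigr)^\lambda d\gamma=\frac1{K(\lambda,\kappa)}.$$
Hence $\mathbf E\max_xq(x)^\lambda p(x)^\kappa=K(\lambda,\kappa)^{-n}$. Markov's inequality gives (6.4.2) for every $\kappa>0$.

We now choose $\kappa$. Given $p$, sample a point $Y$ from $p$, and let $\Phi(\kappa)=\mathbf P\{p(Y)\ge1/M_1\}$. The quantity $(S/r)^\kappa$ lies between $\min_je^{\lambda G_j}$ and $\max_je^{\lambda G_j}$. Therefore our densities are bounded, uniformly in $\kappa$, by an integrable function. Also, for fixed $\kappa$ and $x$, the event $p(x)=1/M_1$ has probability zero. By dominated convergence, $\Phi$ is continuous.

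As $\kappa\to0$, the distribution $p$ concentrates on one point, so $\Phi\to1$. As $\kappa\to\infty$, we have $p(x)\to r^{-n}<1/M_1$, so $\Phi\to0$. We fix $\kappa$ with $\Phi(\kappa)=1/2$.

Write $p(Y)=\zeta_1\cdots\zeta_n$, where $\zeta_i=p_i(Y_i)$. These variables are independent, and
$$\mathbf P\{\zeta_i<1/(8u)\}\le\frac r{8u}=\frac1{8n}.$$
Let $\zeta'$ be an independent copy of $\zeta$. With probability at least $1/4-1/8$, we have
$$\prod_i\zeta_i\ge\frac1{M_1}>\prod_i\zeta_i'\qquad\text{and}\qquad\zeta_i'\ge\frac1{8u}\ \text{ for all }i.$$
On this event, replace the factors $\zeta_i$ by $\zeta_i'$ one at a time. The last product before the first drop below $1/M_1$ is less than $8u/M_1$. Each of the $n$ candidate products is distributed as $p(Y)$, so
$$\mathbf P\{1/M_1\le p(Y)<8u/M_1\}\ge\frac1{8n}.$$

Given any $p$ with $|B|<M$, the conditional probability of this event is at most $8uM/M_1\le1/(16n)$. This proves (6.4.1). ∎

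*Proof of the lower bound in Theorem 2.4.* Let
$$N_1=\frac N{8u^3},\qquad M_1=128u^2M,\qquad\alpha_1=\frac{\ln N_1}n,\qquad\beta_1=\frac{\ln M_1}n,$$
and let $\mathcal E_1=\mathcal E(\alpha_1,\beta_1)$. By the Lipschitz property,
$$e^{n\mathcal E_1}\ge2^{-10}u^{-5}e^{n\mathcal E(\alpha,\beta)}.\tag{6.4.3}$$
If $\mathcal E_1\le0$, the claimed bound is less than $1$, while at least one call is necessary. So we assume that $\mathcal E_1>0$. By (2.3.1), this implies $0<\alpha_1<\beta_1<\ln r$.

Take $\lambda$ from Lemma 6.1 applied to $(\alpha_1,\beta_1)$. Take $R$ from Lemma 6.2, and take $\kappa$ and $B$ from Lemma 6.4.

Fix a matrix $g$ and let
$$H=\Bigl\{x:\ \langle g,x\rangle>\max_{x'\in R}\langle g,x'\rangle\Bigr\}.$$
The oracles for $R$ and $R\cup B$ give different answers on $g$ only if $B$ meets $H$. Suppose that $H$ is non-empty. It is disjoint from $R$, so $|H|\le2u^2r^n/N$. This is at most $r^n/2$, because $N_1>1$. By Lemma 6.3, there is a product distribution $q$ with $q\ge N_1r^{-n}$ on $H$. By (6.4.2) and (6.1.1),
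$$\mathbf P\{B\cap H\ne\emptyset\}\le K(\lambda,\kappa)^{-n}\Bigl(\frac{r^n}{N_1}\Bigr)^\lambda M_1^\kappa\le e^{-n\mathcal E_1}.$$
From now on, condition $B$ on $|B|\ge M$. By (6.4.1), the last probability becomes at most $16ne^{-n\mathcal E_1}$, for every $g$.

Consider an algorithm that makes at most $Q$ calls, and fix its random choices. Its calls on the input $R$ do not depend on $B$. Unless $B$ meets one of the corresponding halfspaces, the algorithm makes the same calls on $R\cup B$ and gives the same answer.

Now $|R|\le N$ and $|R\cup B|\ge M$, so the probabilities of the answer "large" on the two inputs differ by at least $1/3$. Hence $16nQe^{-n\mathcal E_1}\ge1/3$. Using (6.4.3) and $n\le u/2$, we obtain
$$Q\ge2^{-15}u^{-6}e^{n\mathcal E(\alpha,\beta)}.\qquad∎$$

## 7. Concluding Remarks

**Weighted counting.** Part 2 of Theorem 2.5 was proved for an arbitrary function $f$, and the normalization $\max f=1$ costs one call. Thus the partition function of any non-negative, non-zero $f$ on $\{0,1\}^n$ can be approximated within relative error $\epsilon$ by solving $(n/\epsilon)^Cc^n$ problems of maximizing $\ln f$ plus a linear function on a face of the cube. Besides the calls, the algorithm uses only real arithmetic, standard functions and samples from standard distributions.

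**Easy sets.** By (4.4.4), the actual cost on a given input is governed by $\sup_\kappa Z_\kappa Z^{-\kappa}$. This quantity equals $1$ for a face of the cube. Whenever it is polynomially bounded, we get a fully polynomial approximation scheme, without having to prove that any chain mixes rapidly.

**Sets with additional structure.** Our lower bound concerns algorithms that see $A$ only through the oracle. Much more is possible for particular families. Polynomial time approximation schemes have been announced for perfect matchings and for common bases of two matroids [OpenAI 26a], [OpenAI 26b], and a subexponential one for independent sets in bipartite graphs [Liu and Yin 26].

For families of $k$-subsets with $k$ much smaller than $n$, the lower estimate of [Barvinok and Samorodnitsky 07] does not depend on $n$ and can be better than that of Theorem 3.3. We have not determined the exponent under this extra promise, nor the exponent for deterministic algorithms.
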